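\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\def\C{{\mathbb C}}
\def\1{{\bf 1}}
\def\wt{{\rm wt}\,}
\def\tr{{\rm tr}\,}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\pf{\noindent {\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large {\bf A Short Proof of the Characterization of the Vertex Operator
Algebra $L(\frac12,0)\otimes L(\frac12,0)$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a simple vertex operator algebra of central charge $1$ which is a
sum of highest weight modules for the Virasoro algebra. We give a short proof
that $V\cong L(\frac12,0)\otimes L(\frac12,0)$ if $V_1=0$ and $\dim V_2\geq 2$.
Dong and Jiang proved this for rational, $C_2$-cofinite $V$ of effective
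central charge $1$. The present proof needs none of these three hypotheses, and
uses neither Zhu's algebra nor modular invariance. 2020MSC: 17B69
\end{abstract}

\section{Introduction}

Dong and Jiang \cite{DJ1} showed that $L(\frac12,0)\otimes L(\frac12,0)$ is the
only simple, rational, $C_2$-cofinite vertex operator algebra $V$ with
$c=\tilde c=1$, $V_1=0$ and $\dim V_2\geq 2$ which is a sum of highest weight
modules for the Virasoro algebra. The case $\dim V_2=2$ had been settled by
Zhang and Dong \cite{ZD}. In this paper we derive the theorem from one explicit
singular vector, two computations in weight $4$ and the
Poincar\'e--Birkhoff--Witt theorem. Rationality, $C_2$-cofiniteness and the
condition on the effective central charge $\tilde c$ turn out to be
superfluous.

The theorem belongs to the classification of rational vertex operator algebras
with $c=1$. Classification theorems have recently been obtained by Gannon and
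Rayhaun \cite{GR}, by Carpi, Gaudio and Giorgetti \cite{CGG} and by Xu \cite{X},
under somewhat different hypotheses. These reach much further than the present
paper, but they depend on the modularity of characters and on the theory of
vertex tensor categories. In \cite{X} rationality is kept and the hypothesis on
the Virasoro algebra is removed. The paper \cite{CGG} also treats irrational
algebras, provided they contain a primary vector whose weight is a nonzero
square. We do not assume that such a vector exists.

The proof in \cite{DJ1} begins with a theorem on non-associative algebras which
supplies idempotent or nilpotent elements of $V_2$. Idempotents, and
nilpotents not orthogonal to $\omega$, are handled as in \cite{ZD} by the
algebra $W(2,2)$ and a growth estimate coming from modular invariance. The
remaining nilpotents are excluded in two further cases by the fusion rules of
$L(1,0)$, which are computed from bimodules for Zhu's algebra and a lattice
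vertex operator algebra. We avoid nilpotents altogether, and ask instead whether
$V$ has a nonzero primary vector of weight $4$. If it does, one commutator shows
that the product of any two primary vectors of weight $2$ is a multiple of
$\omega$, and this gives a Virasoro element of central charge $\frac12$. If it
does not, a Gram matrix shows that $\dim V_2=2$ and gives a Virasoro element of
central charge $-\frac{22}5$. A single lemma on tensor products then excludes
the second case and finishes the first.

Several ingredients come from earlier work. The idea of playing a primary
vector of weight $4$ against one of weight $2$ is due to \cite{DJ1}. The first
assertion of Lemma \ref{select} is a special case of the fusion rules found
there (see also \cite{Mi}); we prove it directly by the null vector method of
\cite{BPZ}, \cite{FF}. The argument for complete reducibility in Lemma
\ref{basic} and the last step of the proof of Theorem \ref{mt} also follow
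\cite{DJ1}. For the ${\cal W}_3$ algebra, the alternative between a primary
vector of weight $4$ and a failure of complete reducibility appears in
\cite{DJ2}. Constraints on $V_2$ from inner products in weight $4$ are familiar
from Matsuo's trace formulae \cite{Ma}.

Section 2 fixes notation for the invariant form and the algebra $V_2$. Section 3
lists the standard facts we quote about the Virasoro algebra and proves two
lemmas on its modules. Section 4 treats the two cases above, and Section 5
contains the main theorem.

\section{Preliminaries}

Except in Section 3, $V=(V,Y,\1,\omega)$ is a simple vertex operator algebra
over $\C$ with $c=1$ and $V_1=0$ which is a sum of highest weight modules for
the Virasoro algebra. Write
$$P_h=\{v\in V_h\mid L(n)v=0\ \mbox{for all}\ n>0\},\qquad
P=\bigoplus_hP_h,\qquad D=\sum_{n>0}L(-n)V.$$
The elements of $P$ are called primary. Since $V$ is simple, $Y(u,z)v\neq0$ for
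all nonzero $u,v\in V$ \cite[Proposition 11.9]{DL}.

As in \cite[Lemma 7.1]{DGL}, we have $V_n=0$ for $n<0$ and $V_0=\C\1$. Indeed,
if $v\neq 0$ had minimal weight $n<0$, then $L(-1)^{1-n}v$ would be a nonzero
vector of $V_1$ by the representation theory of $sl(2,\C)$. If $v\in V_0$, then
$L(-1)v=0$, so $Y(v,z)=v_{-1}$ commutes with all vertex operators and is a
scalar. By \cite{FHL}, \cite{L}, $V$ therefore has a non-degenerate symmetric
invariant bilinear form with $(\1,\1)=1$.

\begin{lem}\label{basic}
The form is non-degenerate on each $P_h$, and $P\cap D=0$. As a module for the
Virasoro algebra, $V$ is completely reducible.
\end{lem}

\pf We have $P=D^\perp$, and $V=P+D$ by hypothesis. So a vector of $P$ which is
orthogonal to $P$ is zero. This gives the first two assertions. A reducible
highest weight submodule would contain a nonzero vector of $P\cap D$, so all
highest weight submodules of $V$ are irreducible. \qed

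\medskip
For $x\in V_2$ put $x(n)=x_{n+1}$. This operator lowers weights by $n$, its
adjoint is $x(-n)$, and $\omega(n)=L(n)$. For $x,y\in V_2$ we have
$x(2)y=(x,y)\1$ and $x(1)y=0$. The product $xy=x(0)y$ on $V_2$ is commutative,
$\omega x=2x$, and $(xy,w)$ is symmetric in $x,y,w\in V_2$. Since
$(\omega,\omega)=\frac12$, there is an orthogonal decomposition
$V_2=\C\omega\oplus P_2$, and
\begin{equation}\label{circ}
xy=x\circ y+4(x,y)\omega\quad\mbox{with}\quad x\circ y\in P_2\qquad
(x,y\in P_2).
\end{equation}
Skew symmetry gives $x(-1)x=\frac12L(-1)x^2$. Hence for $x,y\in V_2$ the
commutator formula reads
\begin{align}
[x(m),y(n)]&=(x_0y)_{m+n+2}+(m+1)(xy)(m+n)
+\tfrac{m^3-m}6(x,y)\delta_{m+n,0},\label{xy}\\
[x(m),x(n)]&=\tfrac{m-n}2\,x^2(m+n)+\tfrac{m^3-m}6(x,x)\delta_{m+n,0},
\label{xx}\\
[L(m),x(n)]&=(m-n)x(m+n)+\tfrac{m^3-m}6(\omega,x)\delta_{m+n,0}.\label{Lx}
\end{align}

We call $e\in V_2$ a Virasoro element if $e^2=2e$. In that case
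$(e,e)=\frac12(e^2,\omega)=(e,\omega)$. By (\ref{xx}) and (\ref{Lx}), the modes
of $e$ and of $\omega-e$ span commuting Virasoro algebras, of central charges
$2(e,\omega)$ and $1-2(e,\omega)$.

\section{Virasoro vertex operator algebras}

Let $V(c,h)$ be the Verma module for the Virasoro algebra and $L(c,h)$ its
irreducible quotient. Let $\bar V(c,0)$ be the universal Virasoro vertex
operator algebra, that is, the quotient of $V(c,0)$ by the submodule generated
by its weight $1$ space. We quote the following standard facts.

\begin{prop}\label{vir}
(1) $V(1,m^2)$ is reducible for every integer $m$, and $\bar V(c,0)$ is
irreducible for real $c>1$ {\rm (\cite{KR}, \cite{W})}.

(2) $\bar V(\frac12,0)$ has exactly one nonzero proper submodule, and its
lowest weight is $6$ {\rm (\cite{FF})}.

(3) The graded dimension of $L(-\frac{22}5,0)$ is
$\prod_{n\geq0}(1-q^{5n+2})^{-1}(1-q^{5n+3})^{-1}$ {\rm (\cite{FNO})}.

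(4) $L(\frac12,0)\otimes L(\frac12,0)$ is simple and rational, with irreducible
modules $L(\frac12,h_1)\otimes L(\frac12,h_2)$ for
$h_1,h_2\in\{0,\frac12,\frac1{16}\}$ {\rm (\cite{DMZ}, \cite{W})}.
\end{prop}

The next lemma is an instance of the formula of \cite{BS}, and is easily checked
by hand. Write $\ell_n=L(-n)$ and
$$S=\ell_1^5-20\,\ell_2\ell_1^3+64\,\ell_2^2\ell_1+54\,\ell_3\ell_1^2
-128\,\ell_3\ell_2-156\,\ell_4\ell_1+208\,\ell_5 .$$

\begin{lem}\label{sing}
If $v$ is a primary vector of weight $4$ in a module of central charge $1$,
then $Sv$ is primary.
\end{lem}

\pf The Virasoro relations give the following table, whose last two columns are
to be applied to $v$.
$$\begin{array}{c|r|l|l}
X&\mbox{coefficient in }S&L(1)X&L(2)X\\ \hline
\ell_1^5&1&60\ell_1^4&300\ell_1^3\\
\ell_2\ell_1^3&-20&3\ell_1^4+30\ell_2\ell_1^2&\frac{57}2\ell_1^3+78\ell_2\ell_1\\
\ell_2^2\ell_1&64&6\ell_2\ell_1^2+8\ell_2^2+3\ell_3\ell_1&49\ell_2\ell_1\\
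\ell_3\ell_1^2&54&4\ell_2\ell_1^2+18\ell_3\ell_1&5\ell_1^3+24\ell_3\\
\ell_3\ell_2&-128&4\ell_2^2+3\ell_3\ell_1&5\ell_2\ell_1+\frac{43}2\ell_3\\
\ell_4\ell_1&-156&5\ell_3\ell_1+8\ell_4&6\ell_2\ell_1\\
\ell_5&208&6\ell_4&7\ell_3
\end{array}$$
Both weighted column sums are zero, so $L(1)Sv=L(2)Sv=0$. \qed

\begin{lem}\label{tensor}
Let $c=\frac12$ or $c=-\frac{22}5$. Then $W=L(c,0)\otimes\bar V(1-c,0)$ is not
completely reducible under the diagonal action of the Virasoro algebra.
\end{lem}

\pf Put $A=L(c,0)$. Let $k=4$ in the first case and $k=16$ in the second. By
Proposition \ref{vir} (2) and (3), the pair $(\dim A_{k-1},\dim A_k)$ is $(1,2)$
or $(9,11)$ respectively. So we can choose $u\in A_k\setminus L(-1)A_{k-1}$.

Let $\p$ be spanned by the $L(n)$ with $n\geq-1$, and $\n$ by those with
$n\leq-2$. Since $\p\1=0$, we may identify $A$ with the $\p$-submodule
$A\otimes\1$ of $W$. For $X\in U(\n)$ and homogeneous $a\in A$, the vector
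$X(a\otimes\1)$ is $a\otimes X\1$ plus terms whose first factor has larger
weight. As $X\mapsto X\1$ is a bijection from $U(\n)$ to $\bar V(1-c,0)$, the
action map $U(\n)\otimes A\to W$ is a bijection too.

The space $E=\C[L(-1)](A_0+\cdots+A_{k-1})$ is a $\p$-submodule of $A$. So
$U(\n)E$ is a Virasoro submodule of $W$, with quotient $U(\n)\otimes(A/E)$. The
image of $u$ in this quotient is a highest weight vector of weight $k$. Now
$E_{k+j}=L(-1)^{j+1}A_{k-1}$ for $j\geq0$, and $L(-1)$ is injective in positive
weights, because a vector killed by $L(-1)$ is central and so has weight $0$.
Hence $L(-1)^ju\notin E$ for all $j\geq0$. By the Poincar\'e--Birkhoff--Witt
theorem, the image of $u$ generates the Verma module $V(1,k)$. This subquotient
of $W$ is indecomposable, and it is reducible because $k$ is a square. \qed

\section{Primary vectors of weight 4}

We return to the vertex operator algebra $V$ of Section 2.

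\begin{lem}\label{select}
Let $x\in P_2$ and $v\in P_4$ be nonzero. Then $x(4-h)v$ is orthogonal to $P_h$
for every integer $h\neq2$. Moreover $x(1)v=0$, and $x(2)v$ is a nonzero vector
of $P_2$.
\end{lem}

\pf By Lemmas \ref{sing} and \ref{basic}, $Sv\in P\cap D=0$. Fix $p\in P_h$, and
set $\phi(w)=(p,x(\wt w-h)w)$ for homogeneous $w$. Since $p$ is orthogonal to
$D$, (\ref{Lx}) gives
$$\phi(\ell_nw)=(\wt w+2n-h)\,\phi(w)\qquad(n>0).$$
With $t=6-h$ we obtain $0=\phi(Sv)=F(t)\phi(v)$, where
\begin{align*}
F(t)={}&t(t+1)(t+2)(t+3)(t+4)-20t(t+1)(t+2)(t+5)+64t(t+3)(t+5)\\
&+54t(t+1)(t+6)-128(t+2)(t+6)-156t(t+7)+208(t+8)\\
={}&(t-4)(t^2-6t+1)(t^2-32).
\end{align*}
The only integer root of $F$ is $t=4$. Thus $\phi(v)=0$ for $h\neq2$, which is
the first assertion.

By Lemma \ref{basic} it follows that if $n\neq2$ and $x(n)v$ is primary, then
$x(n)v=0$. We have $L(m)x(n)v=(m-n)x(m+n)v$ for $m>0$. As $Y(x,z)v\neq0$, there
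is a largest $n$ with $x(n)v\neq0$. This vector is primary, so $n=2$. Then
$x(1)v$ is primary as well, so it is zero. \qed

\begin{lem}\label{proj}
Suppose that $q\in V_4$ is orthogonal to $P_4$, that $L(1)q=0$, and that
$L(2)q=u+\lambda\omega$ with $u\in P_2$. Then
$$(q,x(-2)y)=\tfrac{22}{49}(u,x\circ y)+\tfrac{22}{27}\lambda\,(x,y)
\qquad(x,y\in P_2).$$
\end{lem}

\pf Let $K=L(-2)-\frac3{10}L(-1)^2$. For $a\in V_2$ we have
\begin{equation}\label{lev2}
L(1)L(-1)^2a=10L(-1)a,\qquad L(2)L(-1)^2a=12a,
\end{equation}
and hence $L(1)Ka=0$ and $L(2)Ka=\frac{49}{10}a+(a,\omega)\omega$. So
$q-K(\frac{10}{49}u+\frac5{27}\lambda\omega)$ is primary. It is also orthogonal
to $P_4$, and is therefore zero. By (\ref{Lx}),
\begin{equation}\label{lower}
L(2)x(-2)y=4xy,\qquad L(1)^2x(-2)y=6xy.
\end{equation}
Thus $(Ka,x(-2)y)=\frac{11}5(a,xy)$. The formula follows, since
$(\omega,xy)=2(x,y)$. \qed

\begin{prop}\label{case1}
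If $P_2\neq0$ and $P_4\neq0$, then $V$ has a Virasoro element of central charge
$\frac12$.
\end{prop}

\pf Fix $0\neq v\in P_4$. By Lemma \ref{select}, $Bx=x(2)v$ defines a linear
bijection $B:P_2\to P_2$. Let $x,y\in P_2$. The vector $q=x(0)v$ is orthogonal
to $P_4$ by the same lemma, and $L(1)q=x(1)v=0$, $L(2)q=2Bx$. So Lemma
\ref{proj} gives
$$(v,[x(0),x(-2)]y)=(q,x(-2)y)-(Bx,xy)=\left(\tfrac{44}{49}-1\right)(Bx,x\circ y).$$
On the other hand $[x(0),x(-2)]=x^2(-2)$ by (\ref{xx}), and
$x^2(-2)y-y(-2)x^2\in L(-1)V$ by skew symmetry. So the left side equals
$(v,y(-2)x^2)=(By,x\circ x)$. We have shown that
$$49(By,x\circ x)+5(Bx,x\circ y)=0.$$
Polarizing in $x$ gives, for all $x,y,w\in P_2$,
$$98(By,x\circ w)+5(Bx,w\circ y)+5(Bw,y\circ x)=0.$$
Adding the cyclic permutations of this equation shows that the three inner
products have sum zero. Hence $93(By,x\circ w)=0$. Since $B$ is onto, the
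product $\circ$ is identically zero.

Choose $x\in P_2$ with $(x,x)=\frac18$. Then $x^2=\frac12\omega$ by
(\ref{circ}), and $e=x+\frac12\omega$ satisfies $e^2=2e$ and
$2(e,\omega)=\frac12$. \qed

\begin{prop}\label{case2}
If $P_2\neq0$ and $P_4=0$, then $V$ has a Virasoro element of central charge
$-\frac{22}5$.
\end{prop}

\pf For $x,y\in P_2$ put
$$\sigma=(x\circ x,y\circ y),\quad \tau=(x\circ y,x\circ y),\quad
N=(x,x)(y,y),\quad M=(x,y)^2.$$
Then $(x^2,y^2)=\sigma+8N$ and $(xy,xy)=\tau+8M$. By (\ref{xy}),
$$[x(2),y(-2)]=[x(0),y(0)]+2(xy)(0)+(x,y).$$
Applying this to $y$ and pairing with $x$, we get
$$(x(-2)x,y(-2)y)=(x^2,y^2)+(xy,xy)+2M.$$
Let $q=x(-2)x-\frac3{20}L(-1)^2x^2$. Since $L(1)x(-2)x=\frac32L(-1)x^2$, equations
(\ref{lev2}) and (\ref{lower}) give $L(1)q=0$ and $L(2)q=\frac{11}5x^2$. We
compute $(q,y(-2)y)$ in two ways, first from the last display and
(\ref{lower}), then from Lemma \ref{proj}:
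$$\tfrac1{10}(\sigma+8N)+\tau+10M=\tfrac{242}{245}\sigma+\tfrac{968}{135}N.$$
That is,
\begin{equation}\label{gram}
\tau=\tfrac{87}{98}\sigma+\tfrac{172}{27}N-10M.
\end{equation}
For $y=x$ this says
\begin{equation}\label{quartic}
(x\circ x,x\circ x)=-\kappa\,(x,x)^2,\qquad \kappa=\frac{98^2}{297}.
\end{equation}
Polarizing (\ref{quartic}) gives $\sigma+2\tau=-\kappa(N+2M)$. Eliminating $\tau$
with (\ref{gram}), we find
$$\tfrac{136}{49}\,\sigma=-\left(\kappa+\tfrac{344}{27}\right)N-(2\kappa-20)M.$$
As $\kappa>10$, there are constants $r,s>0$ such that $\sigma=-rN-sM$ for all
$x,y\in P_2$.

Let $n=\dim P_2$, and identify $P_2$ with $\C^n$ by an orthonormal basis. Let
$\pi$ be the linear map from symmetric $n\times n$ matrices to $P_2$ with
$\pi(xx^{T})=x\circ x$. The matrices $xx^T$ span its domain, so
$$(\pi(X),\pi(X'))=-r\,(\tr X)(\tr X')-s\,\tr(XX').$$
The right side is negative definite on real symmetric matrices, and is
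therefore a non-degenerate form. So $\pi$ is injective. This gives
$n(n+1)/2\leq n$, that is, $n=1$.

Choose $x\in P_2$ with $(x,x)=-\frac{297}{25}$. Then $x\circ x=\pm\frac{98}5x$ by
(\ref{quartic}). Replacing $x$ by $-x$ if necessary, we have
$x^2=\frac{98}5x-\frac{1188}{25}\omega$. Now $e=x-\frac{22}5\omega$ satisfies
$e^2=2e$ and $2(e,\omega)=-\frac{22}5$. \qed

\section{Uniqueness of $L(1/2,0)\otimes L(1/2,0)$}

The following theorem contains the main theorem of \cite{DJ1}.

\begin{theorem}\label{mt}
Let $V$ be a simple vertex operator algebra of central charge $1$ which is a sum
of highest weight modules for the Virasoro algebra. Assume that $V_1=0$ and
$\dim V_2\geq2$. Then $V\cong L(\frac12,0)\otimes L(\frac12,0)$, and in
particular $\dim V_2=2$.
\end{theorem}

We first transfer Lemma \ref{tensor} to $V$. For a Virasoro element $f$, let
$\langle f\rangle$ be the vertex subalgebra it generates.

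\begin{lem}\label{notuniv}
Let $e\in V_2$ be a Virasoro element of central charge
$c'\in\{\frac12,-\frac{22}5\}$. Then $\langle\omega-e\rangle$ is a proper quotient
of $\bar V(1-c',0)$.
\end{lem}

\pf The subalgebra $U$ generated by $e$ and $\omega-e$ is the quotient of
$\bar V(c',0)\otimes\bar V(1-c',0)$ by a subspace $I$ which is invariant under
both Virasoro algebras. In particular, $I$ is graded by the weight of the first
factor. If the lemma fails, then $I\cap(\1\otimes\bar V(1-c',0))=0$. For every
linear form $\xi$ on the second factor, $({\rm id}\otimes\xi)(I)$ is then a
submodule of $\bar V(c',0)$ with zero weight $0$ space. So it lies in the
maximal proper submodule $J$. Hence $I\subset J\otimes\bar V(1-c',0)$, and
$L(c',0)\otimes\bar V(1-c',0)$ is a quotient of $U$. But $U$ is completely
reducible under the operators $L(n)$ by Lemma \ref{basic}. This contradicts
Lemma \ref{tensor}. \qed

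\medskip
\noindent{\bf Proof of Theorem \ref{mt}:} Since $\dim V_2\geq2$, we have
$P_2\neq0$. By Propositions \ref{case1} and \ref{case2}, $V$ has a Virasoro
element $e$ of central charge $\frac12$ or $-\frac{22}5$. The second value is
excluded by Lemma \ref{notuniv}, because $\bar V(\frac{27}5,0)$ is irreducible.
So $e$ and $\omega-e$ both have central charge $\frac12$. Applying Lemma
\ref{notuniv} to each of them and using Proposition \ref{vir} (2), we get
$\langle e\rangle\cong\langle\omega-e\rangle\cong L(\frac12,0)$.

Thus $V$ contains $L(\frac12,0)\otimes L(\frac12,0)$, with conformal vector
$\omega$. By Proposition \ref{vir} (4), $V$ is a direct sum of modules
$L(\frac12,h_1)\otimes L(\frac12,h_2)$. As $h_1+h_2$ is an integer, $(h_1,h_2)$ is
$(0,0)$ or $(\frac12,\frac12)$. The second pair does not occur since $V_1=0$,
and the first occurs once since $V_0=\C\1$. Therefore
$V\cong L(\frac12,0)\otimes L(\frac12,0)$. \qed

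\begin{remark}
It is noted in \cite{ZD} and \cite{DJ1} that the hypothesis $c=\tilde c$ is
needed. This is true when nothing is assumed about the action of the Virasoro
algebra. For example, $L(\frac12,0)^{\otimes46}\otimes L(-\frac{22}5,0)^{\otimes5}$
is simple, rational and $C_2$-cofinite, with $c=1$, $V_1=0$ and $\dim V_2=51$.
By Theorem \ref{mt}, such examples are not sums of highest weight modules for
the Virasoro algebra.
\end{remark}

\begin{thebibliography}{CGG}

\bibitem[BPZ]{BPZ} A. Belavin, A. Polyakov and A. Zamolodchikov, Infinite
conformal symmetry in two-dimensional quantum field theory, {\em Nucl. Phys. B}
{\bf 241} (1984), 333--380.

\bibitem[BS]{BS} L. Benoit and Y. Saint-Aubin, Degenerate conformal field
theories and explicit expressions for some null vectors, {\em Phys. Lett. B}
{\bf 215} (1988), 517--522.

\bibitem[CGG]{CGG} S. Carpi, T. Gaudio and L. Giorgetti, Algebra objects in
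direct limit completions of compact Lie group duals and the classification of
$c=1$ vertex operator algebras, arXiv:2609.00347.

\bibitem[DGL]{DGL} C. Dong, R. Griess Jr. and C. Lam, On the uniqueness of the
moonshine vertex operator algebra, arXiv:math/0506321.

\bibitem[DJ1]{DJ1} C. Dong and C. Jiang, A characterization of vertex operator
algebra $L(\frac12,0)\otimes L(\frac12,0)$, {\em Comm. Math. Phys.} {\bf 296}
(2010), 69--88; arXiv:0905.1131.

\bibitem[DJ2]{DJ2} C. Dong and C. Jiang, A characterization of vertex operator
algebras $V_{{\mathbb Z}\alpha}^+$: I, arXiv:1110.1882.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, {\em Generalized Vertex Algebras and
Relative Vertex Operators}, Progress in Math. {\bf 112}, Birkh\"auser, 1993.

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro
algebra and the moonshine module, {\em Proc. Sympos. Pure Math.} {\bf 56} II
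(1994), 295--316.

\bibitem[FF]{FF} B. Feigin and D. Fuchs, Representations of the Virasoro algebra,
in: {\em Representation of Lie Groups and Related Topics}, Gordon and Breach,
1990, 465--554.

\bibitem[FNO]{FNO} B. Feigin, T. Nakanishi and H. Ooguri, The annihilating ideals
of minimal models, {\em Int. J. Mod. Phys. A} {\bf 7}, Suppl. 1A (1992),
217--238.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, {\em Mem. Amer. Math. Soc.}
{\bf 104} (1993).

\bibitem[GR]{GR} T. Gannon and B. Rayhaun, Classification of rational $c=1$ vertex
operator algebras and vertex operator superalgebras, arXiv:2609.00122.

\bibitem[KR]{KR} V. Kac and A. Raina, {\em Bombay Lectures on Highest Weight
Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem[L]{L} H. Li, Symmetric invariant bilinear forms on vertex operator
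algebras, {\em J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.

\bibitem[Ma]{Ma} A. Matsuo, Norton's trace formulae for the Griess algebra of a
vertex operator algebra with larger symmetry, {\em Comm. Math. Phys.} {\bf 224}
(2001), 565--591.

\bibitem[Mi]{Mi} A. Milas, Fusion rings for degenerate minimal models,
{\em J. Algebra} {\bf 254} (2002), 300--335.

\bibitem[W]{W} W. Wang, Rationality of Virasoro vertex operator algebras,
{\em Int. Math. Res. Notices} (1993), 197--211.

\bibitem[X]{X} S. Xu, Classification of strongly rational vertex operator algebras
with central and effective central charge one, arXiv:2609.29489.

\bibitem[ZD]{ZD} W. Zhang and C. Dong, $W$-algebra $W(2,2)$ and the vertex operator
algebra $L(\frac12,0)\otimes L(\frac12,0)$, {\em Comm. Math. Phys.} {\bf 285}
(2009), 991--1004.

\end{thebibliography}
\end{document}
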